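\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\size}{\operatorname{size}}

\begin{document}

\title{Model Theory for Random Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice in $\BR^n$ is a $[0,1]$-valued structure, with predicates for the norm and for the distance to the lattice. We prove that in a Haar-random lattice the truth value of every sentence converges to a constant as $n\to\infty$, with exponentially small probability of deviation. This remains true with an additional quantifier for volume. The limiting theory has two simple axiom schemes, and is complete, decidable, stable, and not superstable. Its types, algebraic closure and forking are governed by a Hrushovski predimension, the logarithm of the covolume.
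\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We prove a zero-one law for Euclidean lattices of large dimension, and show that the limiting theory is stable.

Keisler [Ke] extended the model theory of metric structures to arbitrary structures with truth values in $[0,1]$. He proposed this as a way to find new applications, and gave a method for building stable real-valued structures out of first order ones. In first order logic, some of the most unexpected stable structures come from Hrushovski's predimension constructions [Hr]. They also occur in nature: the almost sure theories of sparse random graphs found by Shelah and Spencer [SS] are of this kind, by Baldwin and Shelah [BS]. We will see that the basic random object of the geometry of numbers plays the same role in real-valued logic.

Let $\omega_n$ be the volume of the unit ball in $\BR^n$. By a \emph{random lattice} we mean one chosen from the $SL_n(\BR)$-invariant probability measure on the lattices of covolume $\omega_n$. Our formulas are built from $\|x\|$ and $\dist(x,\Lambda)$, where $x$ is a rational linear combination of variables, using continuous connectives and $\sup$ and $\inf$ over balls. \emph{Extended formulas} may also use the $n$-th root of a volume. Call a subgroup of a Hilbert space \emph{sparse} if each of its finitely generated subgroups is a lattice of covolume at least $1$ in its own span. The theory $T$ says of a subgroup $\Lambda$ of a Hilbert space $H$ that:
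\begin{itemize}
\item[(P)] $\Lambda$ is sparse.
\item[(C)] Every coset of $\Lambda^k$ in $H^k$ contains $k$-tuples that are arbitrarily close to being congruent to any given basis of a sparse lattice of rank $k$.
\end{itemize}

We show that $T$ is complete and decidable (Corollary \ref{c-complete}). It is stable and not superstable, and we describe its algebraic closure and forking (Theorems \ref{t-stable} and \ref{t-forking}). The main result is the Zero-One Law, Theorem \ref{t-zero-one}: \emph{for every extended sentence $\varphi$ there is a number $r$ such that, for each $\varepsilon>0$, the value of $\varphi$ in a random lattice is within $\varepsilon$ of $r$ except with probability exponentially small in $n$.} For an ordinary sentence, $r$ is its value in $T$. So every invariant of a random lattice that can be written as a formula, with any number of alternating quantifiers, has a limit. Random flat tori likewise converge to a stable group.

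For $k=1$, the axioms amount to the classical facts that the shortest vector and the covering radius of a random lattice are both close to $1$ (see [Si], [Ro59]). Much finer results are known for particular statistics, such as the shortest vectors [S\"o], the number of points in all translates of a convex body [ORW], and points in spherical shells [Laa], [DL]. For random linear codes, [MRRSW] finds the threshold of every property that excludes bounded configurations, which corresponds to a single block of quantifiers. Logical limit laws for other real-valued structures are proved in [GHK] and [Ko]. A generic \emph{subset} of a Hilbert space, with no predimension, has an unstable theory [BHV]. We know of no earlier logical limit law for lattices.

Several ideas in the proof are borrowed. The submodularity of the logarithm of the covolume goes back to Stuhler [St] and Grayson [Gr]. Forcing an embedding to be strong by using up its spare predimension is the idea of Laskowski's axiomatization of the Shelah--Spencer theories [Las]. Passing from most cosets to all cosets by adjoining a few random vectors is a method of Rogers [Ro59], developed further in [ORW].

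Section 2 introduces the structures and the theory $T$. Section 3 analyzes the models of $T$ and uses no probability. Section 4 shows that random lattices satisfy $T$ in the limit, and eliminates the volume quantifier.

\section{Lattices as General Structures}

We follow [Ke] and [BBHU] for real-valued model theory. All Hilbert spaces are real, and subspaces are closed unless they are given as spans.

\subsection{Pairs and Formulas}

\begin{df}
A \emph{pair} $\cu M=(H,\Lambda)$ is a Hilbert space with a closed subgroup. We identify it with the general structure whose universe is the closed unit ball of $H$, with the predicates
$$N_q(\vec x)=\min\bigl(1,\bigl\|\textstyle\sum q_ix_i\bigr\|\bigr),\qquad D_q(\vec x)=\min\bigl(1,\dist\bigl(\textstyle\sum q_ix_i,\Lambda\bigr)\bigr)$$
for each finite tuple $q$ of rationals. An \emph{embedding} of $(H,\Lambda)$ in $(H',\Lambda')$ is a linear isometry $f$ with $f^{-1}(\Lambda')=\Lambda$.
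\end{df}

A pair is a metric structure with distance $\|x-y\|/2$. Inner products are expressible, and by scaling we may use parameters from, and quantify over, any ball of $H$. An ultraproduct of pairs is the Hilbert space ultraproduct, with the subgroup represented by bounded families of elements of the subgroups.

\begin{df}
\emph{Extended formulas} are formed like formulas, with the additional quantifier $\vol_x$. In a pair $(\BR^n,\Lambda)$ it is interpreted by
$$(\vol_x\varphi)(\vec a)=\Bigl(\frac1{\omega_n}\int_{\|x\|\le1}\varphi(x,\vec a)^n\,dx\Bigr)^{1/n}.$$
\end{df}

Applied to the indicator function of a set, this expression gives the radius of a ball of the same volume. By Minkowski's inequality, $\vol_x$ does not increase uniform distances between predicates. So each extended formula has a modulus of uniform continuity that does not depend on $n$ or $\Lambda$.

\subsection{Sparse Groups and Strong Subspaces}

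For a $k$-tuple $\vec u$ of vectors, $\Gr(\vec u)$ is its Gram matrix and $|\vec u|=\sqrt{\det\Gr(\vec u)}$ is its \emph{volume}. The empty tuple has volume $1$. We write $\vec ua=\sum a_iu_i$ for $a\in\BZ^k$. A \emph{lattice} is a finitely generated discrete subgroup $L$, and its covolume $|L|$ is the volume of a basis. A lattice has only finitely many subgroups of covolume below a given bound, because its exterior powers are discrete.

Let $\pi_K$ be the orthogonal projection onto $K^\perp$, and put $\Lambda/K=\pi_K\Lambda$. If $E=\spn\vec u\subseteq K$, then
\begin{equation}\label{e-volume}
|\vec u\,\vec w|=|\vec u|\,|\pi_E\vec w|\ge|\vec u|\,|\pi_K\vec w|.
\end{equation}

\begin{df}
A subgroup $\Lambda$ of $H$, or the pair $(H,\Lambda)$, is \emph{sparse} if every $\BZ$-independent tuple in $\Lambda$ has volume at least $1$. A matrix is \emph{sparse} if it is the Gram matrix of a basis of a sparse lattice. A subspace $K$ of a sparse pair is \emph{strong} if $\Lambda/K$ is sparse. We regard $K$ as the pair $(K,\Lambda\cap K)$. An embedding is \emph{strong} if its image is strong.
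\end{df}

Equivalently, $\Lambda$ is sparse if no tuple in $\Lambda$ has volume in $(0,1)$. Indeed, that condition makes $\Lambda$ discrete, and then $\BZ$-independent tuples are linearly independent. The sparse $k\times k$ matrices form a closed set, which is also closed upward in the positive semidefinite order. So the rational ones are dense in it.

\begin{lemma}\label{l-extension}
\noindent\begin{itemize}
\item[(i)] If $\Lambda$ is a subgroup of $H$, and $\Lambda\cap K$ and $\Lambda/K$ are sparse, then $\Lambda$ is sparse.
\item[(ii)] If $K$ is strong in $K'$ and $K'$ is strong in $H$, then $K$ is strong in $H$.
\item[(iii)] Any intersection of strong subspaces is strong.
\end{itemize}
\end{lemma}

\begin{proof}
(i): A finitely generated $L\subseteq\Lambda$ has a basis consisting of a basis of $L\cap K$ and lifts of a basis of $\pi_KL$. Apply (\ref{e-volume}).

(ii): Apply (i) to the group $\Lambda/K$ and the subspace $K'\cap K^\perp$.

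(iii): Let $K_1,K_2$ be strong. A tuple in $\Lambda\cap K_1$ that is $\BZ$-independent modulo $K_1\cap K_2$ is $\BZ$-independent modulo $K_2$. Projections do not increase volume, so $K_1\cap K_2$ is strong in $K_1$, and (ii) applies. Now let $K$ be the intersection of a downward directed family of strong $K_\alpha$, and let $\vec y\in\Lambda^k$ be $\BZ$-independent modulo $K$. The spaces $\{a\in\mathbb Q^k\colon\vec ya\in K_\alpha\}$ have intersection $0$, so one of them is $0$. For that $\alpha$ we have $|\pi_K\vec y|\ge|\pi_{K_\alpha}\vec y|\ge1$.
\end{proof}

We write $\cl(A)$ for the least strong subspace containing $A$.

\begin{lemma}\label{l-elementary}
Let $(H,\Lambda)$ be sparse and $(H,\Lambda)\prec(H^*,\Lambda^*)$. Then $\Lambda^*\cap H=\Lambda$, $\Lambda^*$ is sparse, and $H$ is strong in $H^*$.
\end{lemma}

\begin{proof}
The first assertion is clear, so by Lemma \ref{l-extension} it is enough to show that $\Lambda^*/H$ is sparse. Let $\vec x+\vec u$ be a $k$-tuple in $\Lambda^*$, with $\vec x$ in $H$ and $\vec u$ a $\BZ$-independent tuple in $H^\perp$. Fix $N$. By elementarity we can choose $\vec y_1,\ldots,\vec y_N\in\Lambda^k$ in turn, so that $\vec y_j-\vec x$ has nearly the Gram matrix of $\vec u$ and is nearly orthogonal to $\vec y_i-\vec x$ for $i<j$.

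Let $\vec u_1,\ldots,\vec u_N$ be mutually orthogonal copies of $\vec u$. The Gram matrix of the differences $\vec u_j-\vec u_N$, $j<N$, is a limit of Gram matrices of differences $\vec y_j-\vec y_N$. So the group they generate has no tuple of volume in $(0,1)$, and is sparse. These differences are $\BZ$-independent and their Gram determinant is $N^k|\vec u|^{2(N-1)}$. This is at least $1$ for all $N$, so $|\vec u|\ge1$.
\end{proof}

It follows that $\cl(A)$ does not change in elementary extensions. By the Downward L\"owenheim--Skolem Theorem, $\cl(A)$ is separable when $A$ is.

\begin{df}
For $\lambda$ in a sparse group $\Lambda$, let $v(\lambda)\ge1$ be the infimum of $|L|$ over all lattices $L$ with $\lambda\in L\subseteq\Lambda$. For strong $K$, let $v(\lambda/K)$ be $v(\pi_K\lambda)$, computed in $\Lambda/K$.
\end{df}

\begin{lemma}\label{l-chain}
Let $(H,\Lambda)$ be sparse and $\lambda\in\Lambda$.
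\begin{itemize}
\item[(i)] There are lattices $L_1\subseteq L_2\subseteq\cdots\subseteq\Lambda$ containing $\lambda$ with $|L_j|\to v(\lambda)$.
\item[(ii)] For any such chain, the closed span $K$ of $\bigcup L_j$ is strong, and $\Lambda\cap K=\bigcup L_j$.
\item[(iii)] If $L\subseteq\Lambda$ and $|L|=1$, then $\spn L$ is strong and $\Lambda\cap\spn L=L$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Call $L$ primitive if $L=\Lambda\cap\spn L$. For primitive $L,L'$, (\ref{e-volume}) gives $|L+L'|\,|L\cap L'|\le|L|\,|L'|$. So the nonnegative function $e(L)=\log(|L|/v(\lambda))$, on primitive lattices containing $\lambda$, satisfies $e(L\cap L')\le e(L)+e(L')$. Choose such lattices $L^i$ with $e(L^i)\le2^{-i}$, and put $L_j=\bigcap_{i\ge j}L^i$. By considering ranks, this equals a finite subintersection. Hence $e(L_j)\le2^{1-j}$.

(ii): Put $L_\infty=\bigcup L_j$. If some $y\in\Lambda\setminus L_\infty$ had a nonzero multiple in $L_\infty$, then $|L_j+\BZ y|\le|L_j|/2<v(\lambda)$ for large $j$, which is impossible. If $\vec y\in\Lambda^k$ is $\BZ$-independent modulo $L_\infty$, then $|L_j|\,|\pi_{\spn L_j}\vec y|\ge v(\lambda)$ for all $j$, so $|\pi_K\vec y|\ge1$. The case $k=1$ gives $\Lambda\cap K=L_\infty$, and then the general case shows that $K$ is strong.

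(iii): Take $\lambda=0$ and $L_j=L$ in (ii).
\end{proof}

\subsection{The Theory $T$}

Closeness of matrices is measured entry by entry.

\begin{df}
A pair $(H,\Lambda)$ is \emph{generic} if it satisfies:
\begin{itemize}
\item[(P)] $\Lambda$ is sparse.
\item[(C)] For every sparse $k\times k$ matrix $G$, every $\vec x\in H^k$ and every $\varepsilon>0$, there is $\vec u$ such that $\vec x+\vec u\in\Lambda^k$ and $\Gr(\vec u)$ is within $\varepsilon$ of $G$.
\end{itemize}
\end{df}

The generic pairs are the metric models of a recursively axiomatized theory $T$, which we now describe. Start with the axioms for the unit ball of a Hilbert space, and say that $D_q(\vec x)=D(\sum q_ix_i)$ for a single function $D$. Require, on each ball, that $D(x)\le\|x\|$, that $D(x-y)\le D(x)+D(y)$, and that
$$\min\Bigl(1-D(x),\ \inf_{\|z\|\le1}\max\bigl(D(x+z),\|z\|-D(x)\bigr)\Bigr)=0.$$
In a complete space, iterating the last axiom shows that $D$ is the truncated distance to its zero set, which is a subgroup. To express (P), put $d=\det\Gr(\vec y)$ and require $\min(d,1-d)\le C\max_iD(y_i)$ for $k$-tuples in the ball of radius $R$, where $C$ is a Lipschitz constant computed from $k$ and $R$. Finally, (C) is a set of $\sup\inf$ sentences, indexed by the radius of $\vec x$ and the rational sparse matrices. Sparseness of a rational matrix is decidable, since one can list the subgroups of bounded covolume.

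\begin{lemma}\label{l-orthogonal}
In a generic pair, one can also require in (C) that $|\langle u_i,f\rangle|<\varepsilon$ for all $i$ and all $f$ in a given finite set.
\end{lemma}

\begin{proof}
The block sum of $N$ copies of $G$ is sparse by Lemma \ref{l-extension}. Apply (C) to it and to $N$ copies of $\vec x$, with very small error. If $N$ is large, Bessel's inequality shows that one of the $N$ blocks works.
\end{proof}

\section{Turning Strong Embeddings into Elementary Maps}

Axiom (C) places a copy of any sparse lattice in a generic pair, but does not prevent further lattice points from lying near that copy. We exclude them by enlarging the given lattice to one of covolume $1$, to which Lemma \ref{l-chain} (iii) applies.

\subsection{Extensions of Covolume One}

\begin{lemma}\label{l-tight}
Let $L$ be a sparse lattice with span $E$, and let $\rho_0<1$. There are $N\ge0$, $\rho\in(\rho_0,1]$ and $x\in E$ such that the lattice
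$$L'=L+\sum_{j=1}^N\BZ(x+\rho e_j)\subseteq E\oplus\BR^N$$
is sparse and has covolume $1$. Here $e_1,\ldots,e_N$ is the standard basis of $\BR^N$.
\end{lemma}

\begin{proof}
Let $V=|L|$. If $V=1$, take $N=0$ and $\rho=1$. Suppose $V>1$. There are finitely many subgroups $W\subseteq L$ with $|W|<V$. None has full rank, so each $L+\spn W$ is a closed null set in $E$. Choose $x\in E$ and $\delta>0$ such that
$$\dist(mx,L+\spn W)\ge\delta$$
for all these $W$ and all integers $1\le m\le V$. Put $c=\delta^2/V^2$, and choose $\gamma>0$ with $V^{2\gamma}\le\min(2,1+c)$. Take $N$ so large that $\rho=V^{-1/N}>\rho_0$ and $1+c(\gamma N-V^2)\ge V^2$. Then $|L'|=1$.

Let $Q$ be a subgroup of $L'$. We must show that $|Q|\ge1$. Put $W=Q\cap E\subseteq L$. Write the projection of $Q$ to $\BR^N$ as $\rho A$, where $A\subseteq\BZ^N$ has rank $r$. Then $|A|^2$ is a positive integer, and $|Q|\ge\rho^r|W|\,|A|$ by (\ref{e-volume}). Since $\rho^r\ge1/V$, we may assume that $r\ge1$, $|W|<V$ and $|A|<V$.

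By the Cauchy--Binet formula, the squares of the $r\times r$ minors of a basis matrix of $A$ add up to $|A|^2$. Fix a set $I$ of $r$ coordinates whose minor is $\pm m$, with $1\le m<V$. By Cramer's rule, for each $i\in I$ the group $A$ contains a vector $me_i+\sum_{j\notin I}c_{ij}e_j$, where $\pm c_{ij}$ is the minor obtained by exchanging $i$ for $j$. So the set $J=\{i\in I\colon me_i\in A\}$ has at least $r-V^2$ elements, and $J=I$ if $|A|=1$.

There is a linear map $\theta\colon\spn A\to E$ with $\pi_{\spn W}Q=\{\theta(a)+\rho a\colon a\in A\}$. For $i\in J$, the vector $\theta(me_i)$ is the image under $\pi_{\spn W}$ of a point of $mx+L$, so $\|\theta(e_i)\|^2\ge c$. Therefore
$$|Q|^2=|W|^2|A|^2\det(\rho^2+\theta^*\theta)\ge|A|^2\rho^{2r}(1+\tr\theta^*\theta)\ge|A|^2(1+c\,\#J)\,V^{-2r/N}.$$
If $r\le\gamma N$, this is at least $1$ because $|A|^2\ge2$ or $\#J\ge1$. If $r>\gamma N$, it is at least $1$ by the choice of $N$.
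\end{proof}

\subsection{The Embedding Theorem}

\begin{thm}\label{t-embedding} (Embedding Theorem)
Let $\cu M=(H,\Lambda)$ be generic and $\cu N=(H',\Lambda')$ be sparse. Suppose $K$ is a strong subspace of both, with $\Lambda\cap K=\Lambda'\cap K$. Then there is a strong embedding of $\cu N$ in an elementary extension of $\cu M$ that is the identity on $K$.
\end{thm}

\begin{proof}
We may assume that $\spn\Lambda'$ is dense in $H'$. To arrange this, add orthonormal vectors $e_x\perp H'$ for $x\in H'$, and adjoin all $x+e_x$ to $\Lambda'$. Repeat this $\omega$ times and complete. By Lemma \ref{l-extension}, the result is a sparse pair in which $\cu N$ is strongly embedded. Each vector $x$ of each stage is the limit of $(mx+e_{mx})/m$.

Let $\cu M_1=(H_1,\Lambda_1)$ be a $(\#H)^+$-saturated elementary extension of $\cu M$. By Lemmas \ref{l-extension} and \ref{l-elementary}, $K$ is strong in $\cu M_1$.

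Consider an index $i=(L,\rho_0)$, where $L\subseteq\Lambda'/K$ is a lattice and $0<\rho_0<1$. Put
$$H'_i=K\oplus\spn L,\qquad\Lambda'_i=\{y\in\Lambda'\colon\pi_Ky\in L\}.$$
Take $L'$, $N$ and $\rho=\rho_i$ from Lemma \ref{l-tight}, and extend a basis $b_1,\ldots,b_s$ of $L$ to a basis $\vec b$ of $L'$. For $l\le s$ choose $x_l\in K$ with $x_l+b_l\in\Lambda'$, and for $l>s$ let $x_l=0$. By Lemma \ref{l-orthogonal} and saturation, there is a linear isometry $g$ from $\spn L'$ into $H_1\cap H^\perp$ with $x_l+g(b_l)\in\Lambda_1$ for all $l$. Then $g(L')$ is a subgroup of $\Lambda_1/K$ of covolume $1$. By Lemma \ref{l-chain} (iii), its span is strong for $\Lambda_1/K$ and contains no other points of $\Lambda_1/K$.

Let $f_i\colon H'_i\to H_1$ be the identity on $K$ and $g$ on $\spn L$. By the last paragraph,
$$\Lambda_1\cap f_i(H'_i)=f_i(\Lambda'_i).$$
Moreover, the group $\Gamma_i=\Lambda_1/f_i(H'_i)$ meets $g(\BR^N)$ in $g(\rho_i\BZ^N)$, and $\Gamma_i/g(\BR^N)$ is sparse. So $\rho_i^{-1}\Gamma_i$ is sparse by Lemma \ref{l-extension} (i).

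Order the indices coordinatewise, and let $\cu U$ be an ultrafilter containing all final segments. Then $\lim_{\cu U}\rho_i=1$. The maps $f_i$ induce a linear isometry $f$ from $\cu N'=\prod_{\cu U}(H'_i,\Lambda'_i)$ into the ultrapower of $\cu M_1$. Nonzero elements of $\Gamma_i$ have norm at least $\rho_i$, so $f$ is an embedding. No $k$-tuple in $\Gamma_i$ has volume in $(0,\rho_i^k)$, so $f$ is strong.

Finally, $\cu N'$ lies between $\cu N$ and the ultrapower of $\cu N$, both as a space and as a group, because $\spn\Lambda'$ is dense. By Lemma \ref{l-elementary}, $\cu N$ is strongly embedded in $\cu N'$. The restriction of $f$ to $H'$ is the required embedding.
\end{proof}

\begin{thm}\label{t-types}
Every isomorphism $f$ between strong subspaces of generic pairs $\cu M$ and $\cu N$ preserves the truth values of all formulas.
\end{thm}

\begin{proof}
By the Embedding Theorem, $f$ extends to a strong embedding of $\cu M$ in some $\cu N_1\succ\cu N$. The inverse of that map extends to a strong embedding of $\cu N_1$ in some $\cu M_1\succ\cu M$, and so on. The unions of the two elementary chains are isomorphic by a map that extends $f$.
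\end{proof}

\begin{cor}\label{c-complete}
$T$ is complete and decidable. That is, the value in $T$ of a sentence with computable connectives can be computed to any given precision.
\end{cor}

\begin{proof}
The zero subspace is strong, so any two generic pairs are elementarily equivalent. Generic pairs exist by Corollary \ref{c-typical} below. A complete recursively axiomatized continuous theory is decidable [BP].
\end{proof}

\subsection{Stability}

\emph{In this subsection we work in a monster model of $T$ with subgroup $\Lambda$. All sets and subspaces are small.}

\begin{thm}\label{t-stable}
For an infinite cardinal $\kappa$, $T$ is $\kappa$-stable if and only if $\kappa^{\aleph_0}=\kappa$. Thus $T$ is stable and not superstable.
\end{thm}

\begin{proof}
Let $H$ be the space of an elementary submodel of density $\kappa$, so $H$ is strong and $\#H=\kappa^{\aleph_0}$. Given $b$, take the closure of $\pi_Hb$ in the sparse pair $(H^\perp,\Lambda/H)$. This gives a strong $K\supseteq H\cup\{b\}$ with $K\cap H^\perp$ separable. The group $(\Lambda\cap K)/H$ is countable. List $b$, a dense sequence in $K\cap H^\perp$, and lifts to $\Lambda$ of the elements of that group. By Theorem \ref{t-types}, $\tp(b/H)$ is determined by the inner products of the listed vectors and their projections to $H$. So there are at most $\kappa^{\aleph_0}$ types over $H$.

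Conversely, for each $x$ in the unit ball of $H$, Lemma \ref{l-orthogonal} gives a unit vector $u\perp H$ with $x+u\in\Lambda$. The types of $(x+u)/2$ over $H$ are distinct for distinct $x$. Realizations of two of them are halves of distinct points of $\Lambda$, so they differ by a vector of norm at least $1/2$. Hence the space of types has metric density $\kappa^{\aleph_0}$.
\end{proof}

\begin{df}
Let $K\subseteq A,B$ be strong subspaces. $A$ and $B$ are \emph{free over} $K$ if $\pi_KA\perp\pi_KB$, the subspace $A+B$ is strong, and $\Lambda\cap(A+B)=(\Lambda\cap A)+(\Lambda\cap B)$.
\end{df}

\begin{thm}\label{t-forking}
\noindent\begin{itemize}
\item[(i)] For strong $K\subseteq A,B$, the type $\tp(A/B)$ does not fork over $K$ if and only if $A$ and $B$ are free over $K$. Types over strong subspaces are stationary.
\item[(ii)] The algebraic closure of a set $X$ is the unit ball of $\cl(X)$.
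\end{itemize}
\end{thm}

\begin{proof}
(i): Form the abstract orthogonal sum $K\oplus\pi_KA\oplus\pi_KB$, with the subgroup $(\Lambda\cap A)+(\Lambda\cap B)$. This group meets $B$ in $\Lambda\cap B$, and its quotient by $B$ is $(\Lambda\cap A)/K$. So it is sparse, and $B$ is strong in it. The same holds for $A$. By Theorem \ref{t-embedding}, there is a copy $A'$ of $A$ over $K$ such that $A'$ and $B$ are free over $K$. By Theorem \ref{t-types}, $\tp(A'/K)=\tp(A/K)$, and $\tp(A'/B)$ does not depend on the choice of $A'$.

Freeness is preserved when $B$ is replaced by a strong $B_0$ with $K\subseteq B_0\subseteq B$, because the quotient of the amalgamated group by $A'+B_0$ is $(\Lambda\cap B)/B_0$. So, as $B$ varies, the types $\tp(A'/B)$ form a $K$-invariant global extension of $\tp(A/K)$. In a stable theory such an extension does not fork, and all nonforking global extensions are conjugate over $K$ (see [BU]). It is therefore the only nonforking one.

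(ii): The subspace $K=\cl(X)$ is small and invariant under automorphisms fixing $X$, so its elements are algebraic over $X$. If $b\notin K$, then by (i) $b$ has conjugates $b'$ over $K$ with $\pi_Kb'$ orthogonal to any given small subspace. So $b$ is not algebraic.
\end{proof}

\section{Properties of Random Lattices}

\subsection{Packing and Covering}

We write $k$-tuples in $\BR^n$ as $n\times k$ matrices. An event is \emph{very likely} if, for some $c>0$, it fails with probability at most $e^{-cn}$ for all large $n$. For each $\tau>0$ there is a unique $SL_n(\BR)$-invariant probability measure on the lattices of covolume $\tau$ spanning $\BR^n$. We need one classical formula for it.

\begin{fact}\label{f-siegel} (Siegel [Si], Rogers [Ro55].)
Let $k<n$, let $f\ge0$ be a Borel function on $\BR^{n\times k}$, and let $\Lambda$ be random of covolume $\tau$. The sum of $f$ over the linearly independent $k$-tuples in $\Lambda$ has expectation $\tau^{-k}\int f$.
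\end{fact}

\begin{prop}\label{p-packing}
Fix $k$, $R$ and $0<V<V'$. It is very likely that a random lattice has at most $(V')^n$ linearly independent $k$-tuples with entries of norm at most $R$ and volume at most $V$.
\end{prop}

\begin{proof}
Let $r_i$ be the distance from $u_i$ to the span of the earlier entries of $\vec u$, so $|\vec u|=\prod r_i$. Integrate over $u_i$ using polar coordinates in the orthogonal complement of that span. The radial measure is $(n-i+1)\omega_{n-i+1}r_i^{n-i}\,dr_i$. On the set in question $\prod r_i^{n-i}=O(V^n)$, and $\omega_{n-i+1}/\omega_n$ is polynomially bounded. So the set has measure at most $n^{O(1)}\omega_n^kV^n$. Apply Fact \ref{f-siegel} and Markov's inequality.
\end{proof}

For a positive definite $k\times k$ matrix $G$, let
$$\gamma_G(U)=(2\pi/n)^{-nk/2}(\det G)^{-n/2}\exp\bigl(-\tfrac n2\tr(G^{-1}\Gr U)\bigr).$$
This is the density of a matrix with independent Gaussian rows of covariance $G/n$. Under it, $\Gr U\to G$ in probability. For $W\subseteq\BZ^k$, let $|W|_G$ be the covolume of $W$ for the inner product $G$. For $1<t<2$, put
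$$\cu B(G,t)=\{U\colon(1-\log t)\,t^2G\le\Gr U\le(1+\log t)\,t^2G\}.$$

\begin{lemma}\label{l-most}
Fix a sparse $G$, $t\in(1,2)$ and $C>0$. Let $\Lambda$ be random of covolume $\tau=C\omega_n$. The expected proportion of cosets of $\Lambda^k$ that miss $\cu B(G,t)$ is $O(t^{-n/2})$.
\end{lemma}

\begin{proof}
Let $f$ be $\gamma_{t^2G}$ on $\cu B(G,t)$ and $0$ elsewhere, so $I=\int f\to1$. The function $F(X)=\tau^k\sum_{Y\in\Lambda^k}f(X+Y)$ on the torus $(\BR^n/\Lambda)^k$ has mean $I$, and $F^2$ has mean
$$\tau^k\sum_{Y\in\Lambda^k}\int f(U)f(U+Y)\,dU.$$
Group the terms according to the primitive subgroup $W=\{a\in\BZ^k\colon Ya=0\}$. Let $W$ have rank $s$, and take $(A\ B)\in GL_k(\BZ)$ such that the columns of $B$ are a basis of $W$. Then $Y\mapsto YA$ is a bijection from the $Y$ belonging to $W$ onto the independent $(k-s)$-tuples in $\Lambda$. Use the measure-preserving coordinates $(UA,UB)$, and let $f_W$ be the marginal of $f$ in $UB$. By Fact \ref{f-siegel}, the expected contribution of $W$ is $\tau^s\int f_W^2$. For $W=0$ this is $I^2$.

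Let $s\ge1$ and $G'=t^2B^TGB$. Then $f_W\le\gamma_{G'}$, and $f_W(Z)=0$ unless $\Gr Z\ge(1-\log t)G'$. Hence
$$f_W\le(2\pi e/n)^{-ns/2}\,t^{ns/2}(\det G')^{-n/2}=(2\pi e/n)^{-ns/2}\,t^{-ns/2}\,|W|_G^{-n}.$$
Since $\int f_W\le1$ and $\omega_n\le(2\pi e/n)^{n/2}$, the contribution of $W$ is at most $C^st^{-ns/2}|W|_G^{-n}$.

A primitive $W$ is determined by the exterior product of a basis, which is a vector of length $|W|_G$ in a lattice of rank at most $2^k$. So $\sum_W|W|_G^{-n}$ converges for $n>2^k$. It stays bounded as $n\to\infty$, because $G$ is sparse. Thus the expected variance of $F$ is $O(t^{-n/2})$, and Chebyshev's inequality finishes the proof.
\end{proof}

\begin{prop}\label{p-covering}
Fix a sparse $k\times k$ matrix $G$ and $\varepsilon>0$. For a random lattice $\Lambda$, it is very likely that every coset of $\Lambda^k$ contains a tuple whose Gram matrix is within $\varepsilon$ of $G$.
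\end{prop}

\begin{proof}
Measure the distance between tuples by the largest distance between corresponding entries. Choose $t>1$ and a prime $p$ so that every tuple within $8/p$ of $\cu B=\cu B(G,t)$ has Gram matrix within $\varepsilon$ of $G$. Put $\beta=t^{-n/4}$, and choose a constant $s$ with $\beta^{(3/2)^s}<p^{-nk}$.

Let $\Lambda_0$ be random of covolume $p^{ks}\omega_n$. By Lemma \ref{l-most}, it is very likely that the proportion of cosets of $\Lambda_0^k$ missing $\cu B$ is at most $\beta$. By the case $k=1$, it is also very likely that the ball of radius $2$ covers more than half of $\BR^n/\Lambda_0$, and then the ball of radius $4$ covers all of it. Suppose both events occur.

Let $\Gamma=(p^{-1}\Lambda_0/\Lambda_0)^k$, a group of order $p^{nk}$. The torus $(\BR^n/\Lambda_0)^k$ is divided into cells of equal measure, one within $4/p$ of each point of $\Gamma$. Let $Z_0$ be the set of cosets in $\Gamma$ that contain no tuple within $4/p$ of $\cu B$. Their cells consist of cosets missing $\cu B$, so $Z_0$ has density at most $\beta$ in $\Gamma$.

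Choose $w_1,\ldots,w_s\in\Gamma$ uniformly and independently, and put $Z_j=Z_{j-1}\cap(Z_{j-1}-w_j)$. Given $Z_{j-1}$, the expected density of $Z_j$ is the square of the density of $Z_{j-1}$. By Markov's inequality, with probability at least $1-s\beta^{1/2}$ each $Z_j$ has density at most $\beta^{(3/2)^j}$. In that case $Z_s$ is empty, so each element of $\Gamma$ can be moved out of $Z_0$ by adding some of the $w_j$. Let $\Lambda$ be generated by $\Lambda_0$ and the entries of the $w_j$. Then every coset of $\Lambda^k$ comes within $8/p$ of $\cu B$.

The $ks$ entries of the $w_j$ are independent over $\mathbb F_p$ with a probability that does not depend on $\Lambda_0$ and tends to $1$. Conditioned on this event alone, $\Lambda$ has covolume $\omega_n$ and an $SL_n(\BR)$-invariant distribution, so it is a random lattice.
\end{proof}

\begin{df}
A sequence of lattices $\Lambda_n\subseteq\BR^n$ of covolume $\omega_n$, for $n$ in an infinite set, is \emph{typical} if each conclusion of Propositions \ref{p-packing} and \ref{p-covering} with rational data holds for all large $n$. A \emph{typical ultraproduct} is a nonprincipal ultraproduct of the pairs $(\BR^n,\Lambda_n)$ for a typical sequence.
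\end{df}

\begin{cor}\label{c-typical}
Almost every sequence of random lattices is typical. Every typical ultraproduct is generic.
\end{cor}

\begin{proof}
The first statement follows from the Borel--Cantelli Lemma. Proposition \ref{p-packing} with $V'<1$ gives (P), and Proposition \ref{p-covering} gives (C).
\end{proof}

\subsection{Counting Lattice Points}

\emph{Throughout this subsection, $(H,\Lambda)=\prod_{\cu U}(\BR^n,\Lambda_n)$ is a typical ultraproduct.}

For large $n$, nonzero points of $\Lambda_n$ have norm at least $1/2$, and $\Lambda_n$ has covering radius at most $2$. An \emph{internal set} $X\subseteq\Lambda^k$ is an ultraproduct of uniformly bounded sets $X_n\subseteq\Lambda_n^k$. When an internal set is described by inequalities, they are imposed in each $\BR^n$, on chosen representatives of the parameters. Put
$$\size(X)=\lim_{\cu U}(\#X_n)^{1/n}.$$
The size of a finite union is the largest of the sizes. By \emph{saturation} we mean the fact that countably many internal sets with the finite intersection property have a common point.

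\begin{lemma}\label{l-upper}
Let $G$ be positive definite and $a\in\BZ^k$. Let $b$ be the least value of $|W|_G$ for subgroups $W\subseteq\BZ^k$ containing $a$. For each $\varepsilon>0$ there is $\eta>0$ with the following property. Suppose $\vec x\in H^k$ and $X$ is internal, $\vec ya$ is constant for $\vec y\in X$, and $\Gr(\vec y-\vec x)$ is within $\eta$ of $G$ for $\vec y\in X$. Then $\size(X)\le\sqrt{\det G}/b+\varepsilon$.
\end{lemma}

\begin{proof}
Choose $\theta>1$ so that $q=\theta^k\sqrt{\det G}/b$ is at most the stated bound. Approximate $\vec x$ closely by $\vec z/m$ with $\vec z\in\Lambda^k$. If $\eta$ is small, then for $\cu U$-almost all $n$ and all $\vec y\in X_n$, the tuple $\vec u=\vec y-\vec z_n/m$ satisfies $\theta^{-1}G\le\Gr(\vec u)\le\theta G$.

Let $L_0\subseteq\Lambda_n$ be generated by $\vec z_n$ and the constant value of $\vec ya$. Its covolume is at most a constant $C$. Given $\vec y_1,\ldots,\vec y_N\in X_n$, let $L_j$ be generated by $L_{j-1}$ and $\vec y_j$. Put $E=\spn L_{j-1}$ and $\vec u=\vec y_j-\vec z_n/m$. The group $W=\{a'\in\BZ^k\colon\vec ua'\in E\}$ contains $a$, and $\pi_EL_j=\pi_E(\vec u\,\BZ^k)$. By (\ref{e-volume}),
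$$|L_j|\le|L_{j-1}|\,|\pi_EL_j|\le|L_{j-1}|\,|\vec u|/|\vec uW|\le q\,|L_{j-1}|.$$
So $|L_N|\le Cq^N$.

Fix $N$. The lattice $L_N$ has bounded rank and is generated by vectors of bounded norm, so it has a basis of bounded norm. By typicality there are at most $(2Cq^N)^n$ possibilities for $L_N$. Each has boundedly many points in a given ball, and so arises from boundedly many sequences $\vec y_1,\ldots,\vec y_N$. Hence $\size(X)^N\le2Cq^N$. Let $N\to\infty$.
\end{proof}

\begin{lemma}\label{l-lower}
Let $G$ be sparse, $\vec x\in H^k$, $F\subseteq H$ finite and $\eta>0$. Let $X$ be the internal set of $\vec y\in\Lambda^k$ such that $\Gr(\vec y-\vec x)$ is within $\eta$ of $G$ and $|\langle y_i-x_i,f\rangle|<\eta$ for all $i$ and all $f\in F$. Then $\size(X)\ge\sqrt{\det G}$.
\end{lemma}

\begin{proof}
By compactness, there is a sparse $G_0\le G$ of least determinant. We claim that $\det G_0=1$. If not, realize $G_0$ by a lattice $L$, and let $E$ be the span of a subgroup of covolume $1$ of largest rank. By Lemma \ref{l-chain} (iii), $E\ne\spn L$. By maximality, all nonzero subgroups of $L/E$ have covolume greater than $1$, and these covolumes do not accumulate. By Lemma \ref{l-extension} (i), $L$ stays sparse when $E^\perp$ is shrunk slightly. This contradicts the choice of $G_0$.

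Put $G'=G+(\eta/2)\mathrm{Id}$ and fix $\varepsilon>0$. Let $U\in\BR^{n\times k}$ have density $\gamma_{G'-G_0}$. With probability at least $1/2$, $\Gr U$ is very close to $G'-G_0$ and $U$ is nearly orthogonal to $F_n$. By Lemma \ref{l-orthogonal} and \L o\'s's Theorem, for $\cu U$-almost all $n$ and every such $U$ there is $\vec y\in\Lambda_n^k$ such that $\vec y-\vec x_n-U$ has Gram matrix very close to $G_0$ and is nearly orthogonal to $U$ and $F_n$. If the errors are small enough, then $\vec y\in X_n$ and
$$\gamma_{G_0}(\vec y-\vec x_n-U)\ge e^{-\varepsilon n}(\det G)^{n/2}\,\gamma_{G'}(\vec y-\vec x_n).$$
For a fixed $\vec y$, the left side has expectation $\gamma_{G'}(\vec y-\vec x_n)$. So this inequality has probability at most $e^{\varepsilon n}(\det G)^{-n/2}$. Therefore $\#X_n\ge\frac12e^{-\varepsilon n}(\det G)^{n/2}$.
\end{proof}

The next result says that $v(\lambda/K)$ is the exponential growth rate of the number of lattice points resembling $\lambda$ over $K$.

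\begin{prop}\label{p-count}
Let $\varphi(x,\vec y)$ be a formula that vanishes when $\|x\|=1$, and extend it by $0$ to $\|x\|>1$. Let $m\ge1$ be an integer, let $\vec a$ be a tuple, and put $K=\cl(\vec a)$. Then
$$\lim_{\cu U}\Bigl(\sum_{\lambda\in\Lambda_n}\varphi(\lambda/m,\vec a_n)^n\Bigr)^{1/n}=\sup_{\lambda\in\Lambda}\ \varphi(\lambda/m,\vec a)\,v(\lambda/K).$$
\end{prop}

\begin{proof}
Write $\psi(\lambda)=\varphi(\lambda/m,\vec a)$, and let $S$ be the right side. Let $k_1,k_2,\ldots$ be dense in $K$. Let $\cu F$ be the countable family of internal sets
$$\{\vec ya+\nu\colon\vec y\in\Lambda^k,\ \Gr(\vec y-\vec x)\mbox{ is within }\eta\mbox{ of }G\},$$
where $k\ge0$, $a\in\BZ^k$, $\nu\in\Lambda\cap K$, $\vec x$ is taken from the $k_i$, and $G,\eta$ are rational. Given $\lambda\in\Lambda$, take a lattice in $\Lambda/K$ that contains $\pi_K\lambda$ and has covolume near $v(\lambda/K)$, and lift a basis of it to $\Lambda$. Lemma \ref{l-upper}, applied with the zero vector and $b=1$, shows that:
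\begin{itemize}
\item[($*$)] For each $\lambda\in\Lambda$ and $\varepsilon>0$, some member of $\cu F$ contains $\lambda$ and has size less than $v(\lambda/K)+\varepsilon$.
\end{itemize}

$\le$: By ($*$), each $\lambda$ lies in an internal set $Y\cap\{\psi\le c\}$ with $Y\in\cu F$, $c$ rational and $c\size(Y)\le S+\varepsilon$. By saturation, finitely many of these sets cover the lattice points of norm at most $m$. So the left side is at most $S+\varepsilon$.

$\ge$: Fix $\lambda$ and $0<c<\psi(\lambda)$. Put $v=v(\lambda/K)$, and let $Z$ be the internal set $\{\psi>c\}$. It suffices to show that $\size(Z)\ge v$. This is clear if $\lambda\in K$, when $v=1$. Otherwise, take a chain $L_j\subseteq\Lambda/K$ for $\pi_K\lambda$ as in Lemma \ref{l-chain}. The closed span $K'$ of $K$ and the $L_j$ is strong, and $(\Lambda\cap K')/K=\bigcup L_j$. Enumerate $\Lambda\cap K'$ as $\mu_0=\lambda,\mu_1,\ldots$. Let $Y_l$ be the internal set of those $\mu'_0\in\Lambda$ for which there are $\mu'_1,\ldots,\mu'_l\in\Lambda$ with
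$$\Gr(k_1,\ldots,k_l,\mu'_0,\ldots,\mu'_l)\mbox{ within }1/l\mbox{ of }\Gr(k_1,\ldots,k_l,\mu_0,\ldots,\mu_l).$$

\textbf{Claim.} $\size(Y_l)\ge v$ for each $l$.

Take $j$ so large that $\pi_K\mu_i\in L_j$ for $i\le l$. Lift a basis $\vec u$ of $L_j$ to $\vec x+\vec u\in\Lambda^k$ with $\vec x$ in $K$. Write $\mu_i=(\vec x+\vec u)a_i+\nu_i$, where $a_i\in\BZ^k$ and $\nu_i\in\Lambda\cap K$. Let $X$ be as in Lemma \ref{l-lower}, with $G=\Gr(\vec u)$ and with $F$ consisting of the vectors $k_i$ and $\vec xa_i+\nu_i$ for $i\le l$. Then $\size(X)\ge|L_j|$. For small $\eta$, the map $\vec y\mapsto\vec ya_0+\nu_0$ sends $X$ into $Y_l$. Every subgroup of $L_j$ containing $\pi_K\lambda$ has covolume at least $v$. So by Lemma \ref{l-upper}, for small $\eta$, the ultraproduct of the largest fibers of this map has size at most $|L_j|/v+\varepsilon$. Thus $\size(Y_l)\ge|L_j|/(|L_j|/v+\varepsilon)$ for every $\varepsilon>0$, and the Claim follows.

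Suppose $\size(Z)<v$. The sets $Y_l$ decrease. By the Claim and saturation, some $\lambda'\in\bigcap Y_l$ lies outside $Z$ and outside every member of $\cu F$ of size less than $v$. By ($*$), $v(\lambda'/K)\ge v$. By saturation again, there is a linear isometry $f\colon K'\to H$ that fixes $K$, sends each $\mu_i$ into $\Lambda$, and sends $\lambda$ to $\lambda'$. The lattices $f(L_j)\subseteq\Lambda/K$ contain $\pi_K\lambda'$ and have covolumes tending to $v$, so $v(\lambda'/K)=v$. By Lemma \ref{l-chain} (ii), $f$ is a strong embedding. Theorem \ref{t-types} now gives $\psi(\lambda')=\psi(\lambda)>c$, contrary to $\lambda'\notin Z$.
\end{proof}

\subsection{The Zero-One Law}

In a typical ultraproduct, we interpret an extended formula as the ultralimit of its values in the factors.

\begin{thm}\label{t-eliminate}
For each extended formula $\chi(\vec y)$ there is a uniform limit of ordinary formulas that agrees with $\chi$ in every typical ultraproduct.
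\end{thm}

\begin{proof}
Connectives and quantifiers preserve uniform approximation. So by induction it is enough to treat $\chi=\vol_x\varphi$, where $\varphi(x,\vec y)$ is an ordinary formula. We first show that $\chi(\vec a)$ depends only on $\tp(\vec a)$, and not on the typical ultraproduct.

Let $\Delta(\eta)$ bound the change in $\varphi$ when $x$ moves by at most $\eta$, with $\Delta(\eta)\to0$ as $\eta\to0$. Put $\varphi_\eta=\varphi\cdot\min(1,(1-\|x\|)/\eta)$. Rescaling by $1-\eta$ gives
$$(1-\eta)(\vol_x\varphi-\Delta(\eta))\le\vol_x\varphi_\eta\le\vol_x\varphi.$$
So we may assume that $\varphi$ vanishes when $\|x\|=1$. The Voronoi cells of $m^{-1}\Lambda_n$ have volume $m^{-n}\omega_n$ and radius at most $2/m$. Replace $\varphi$ on each cell by its value at the center. By Minkowski's inequality,
$$\Bigl|\chi(\vec a_n)-\frac1m\Bigl(\sum_{\lambda\in\Lambda_n}\varphi(\lambda/m,\vec a_n)^n\Bigr)^{1/n}\Bigr|\le(1+2/m)\,\Delta(2/m).$$
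By Proposition \ref{p-count},
$$\chi(\vec a)=\lim_{m\to\infty}\frac1m\,\sup_{\lambda\in\Lambda}\ \varphi(\lambda/m,\vec a)\,v(\lambda/\cl(\vec a)).$$
By (\ref{e-volume}), intersecting a lattice with a strong subspace does not increase its covolume. So $v(\lambda/\cl(\vec a))$ can be computed inside $\cl(\vec a,\lambda)$. It is therefore preserved by elementary extensions and automorphisms, and depends only on $\tp(\lambda,\vec a)$. Typical ultraproducts are $\aleph_1$-saturated models of the complete theory $T$. Hence $\chi(\vec a)=\Psi(\tp(\vec a))$ for a single function $\Psi$ on the type space of $T$.

A typical ultraproduct remains $\aleph_1$-saturated when it is expanded by $\chi$. So if $p_j\to p$ and $\Psi(p_j)\to r$, some realization $\vec a$ of $p$ has $\chi(\vec a)=r$. Thus $\Psi$ is continuous, and by the Stone--Weierstrass Theorem it is a uniform limit of formulas.
\end{proof}

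\begin{thm}\label{t-zero-one} (Zero-One Law)
For every extended sentence $\varphi$ there is $r\in[0,1]$ such that for each $\varepsilon>0$ there is $c>0$ with
$$\Pr\bigl[\,|\varphi^{(\BR^n,\Lambda)}-r|>\varepsilon\,\bigr]\le e^{-cn}$$
for all large $n$, where $\Lambda$ is a random lattice. If $\varphi$ is an ordinary sentence, then $r$ is its value in $T$.
\end{thm}

\begin{proof}
By Corollaries \ref{c-complete} and \ref{c-typical} and Theorem \ref{t-eliminate}, $\varphi$ has the same value $r$ in all typical ultraproducts. Enumerate the conditions that define typicality. For some $j$, every lattice of dimension at least $j$ satisfying the first $j$ conditions gives $\varphi$ a value within $\varepsilon$ of $r$. Otherwise, a sequence of counterexamples would yield a typical ultraproduct in which the value is not $r$. By Propositions \ref{p-packing} and \ref{p-covering}, those $j$ conditions are very likely.
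\end{proof}

Stability now has a consequence in finite dimensions, with a bound that does not depend on the dimension.

\begin{cor}
For each extended formula $\varphi(\vec x,\vec y)$ and $\varepsilon>0$ there is $l$ such that, very likely, a random lattice has no tuples $\vec a_1,\vec b_1,\ldots,\vec a_l,\vec b_l$ with $|\varphi(\vec a_i,\vec b_j)-\varphi(\vec a_j,\vec b_i)|\ge\varepsilon$ for all $i<j$.
\end{cor}

\begin{proof}
By Theorems \ref{t-stable} and \ref{t-eliminate}, $\varphi$ is a stable predicate in typical ultraproducts. So for some $l$, the sentence $\sup\min_{i<j\le l}|\varphi(\vec x_i,\vec y_j)-\varphi(\vec x_j,\vec y_i)|$ has value at most $\varepsilon/2$ there. Apply Theorem \ref{t-zero-one}.
\end{proof}

\begin{cor}
Regard the flat torus $\BR^n/\Lambda$ as a general structure with the group operations and the single predicate $\min(1,\dist(x,\Lambda))$. Random flat tori satisfy the Zero-One Law for ordinary sentences, and their limiting theory is decidable and stable.
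\end{cor}

\begin{proof}
When the covering radius is at most $2$, the map $x\mapsto2x+\Lambda$ sends the unit ball onto the torus, and turns atomic formulas into predicates $D_q$. So each formula about the torus translates effectively into a formula about the pair, and this also holds in generic pairs. The translations do not have the order property in $T$.
\end{proof}

\section{Conclusion}

Up to factors that are subexponential in the dimension, the first order geometry of a random lattice is determined by one packing axiom and one covering axiom. The result is a stable real-valued structure in which the logarithm of the covolume controls types, algebraic closure, forking, and the volumes of definable sets. Our results do not address finer quantities such as the covering density. We also leave open whether the Zero-One Law survives when the vocabulary includes the dual lattice, or a norm that is not Euclidean.

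\end{document}
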